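\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{List Decoding of Algebraic Geometry Codes\\ over $GF(2^r)$ up to Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\maketitle

\section{Introduction and preparatory results}

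This paper is about list decoding of algebraic geometry codes in small characteristic. Our guiding example is the family of generalized Hermitian codes (GH-codes) of Bulygin \cite{Bul}. The results hold on every curve whose genus is small compared with the length $n$, and to our knowledge they are new already for Reed--Solomon codes over $GF(2^r)$. We prove that, arbitrarily close to capacity, the lists of such a code have size $O(2^{\eps n})$, and that a subcode of almost the same rate can be decoded there in polynomial time.

The present section states the result and collects some facts on derivatives. Section 2 does the main work: it places every list on a variety of small dimension. Sections 3 and 4 use this to decode the full code and the subcode. Section 5 treats GH-codes and other families, and Section 6 concludes.

We begin with the curves behind GH-codes.

\begin{theorem}[\cite{GaS}]\label{gh}
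Let $w$ be a prime power and $r\ge2$. The curve
\[
y^{w^{r-1}}+\dots+y^w+y=\sum_{0\le i<j<r}x^{w^i+w^j}
\]
over $\F_{w^r}$ has genus $w^{r-1}(w^{r-1}-1)/2$ and $w^{2r-1}+1$ rational places.
\end{theorem}

The Weierstrass semigroup at infinity, and with it the dimension and a generator matrix of the one-point codes, was found in \cite{Bul} for $w=2$ and in \cite{MST} in general. We ask how many errors such codes can correct.

Let $F/\F_q$ be a function field of genus $g$. Let $D=P_1+\dots+P_n$ be a sum of distinct rational places, and let $G$ be a divisor of degree $k$ with support disjoint from $D$. Fix $\eps\in(0,1)$ and an integer $\ell\ge1$. Given sets $S_1,\dots,S_n\subseteq\F_q$ of size at most $\ell$, the \emph{list} consists of the words $c\in C_{\LL}(D,G)$ with $c_i\in S_i$ for at least $k+\eps n$ indices $i$. For $\ell=1$ and small $g/n$, this is decoding from about a fraction $1-R-\eps$ of errors at rate $R$. The limit $1-R$ is called \emph{capacity}.

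For $\ell=1$ the algorithm of Guruswami and Sudan \cite{GuS} needs more than $\sqrt{kn}$ agreements (the Johnson bound). Recently Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} and Jeronimo \cite{Jer} decoded Reed--Solomon codes over prime fields up to capacity in polynomial time; see also \cite{HKS}. The same statement is false in characteristic 2, where lists beyond the Johnson bound can be superpolynomial \cite{BKR,AGG,Zhu}. Near capacity we know of no earlier bound better than $2^{\Theta(n)}$ for a general Reed--Solomon code over $GF(2^r)$. Subcodes that can be decoded up to capacity were constructed by Guruswami and Xing \cite{GX} and by Guo and Ron-Zewi \cite{GRZ}. They require the evaluation points to be defined over a much smaller subfield, and they are linear only over that subfield. Our result has neither restriction.

\begin{theorem}\label{main}
Fix a prime $p$, an integer $\ell\ge1$ and $\eps\in(0,1)$. There are constants $\eta>0$ and $C$ such that the following holds for every code $C_{\LL}(D,G)$ in characteristic $p$ with $g+1\le\eta n$ and $0\le k\le(1-\eps)n$.

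(a) Every list has at most $C\,2^{\eps n}$ elements. It can be computed deterministically in time $2^{\eps n}$ times a polynomial in the input size.

(b) For every subfield $\F_{q_0}\subseteq\F_q$ there is an $\F_{q_0}$-linear subcode of index at most $q^{\eps n}$ which meets every list in at most $q_0^{\,C}$ words. These words can be found deterministically in time polynomial in $q_0$ and the input size. The same is true for each coset of the subcode.

The subcode is computed in polynomial time from one auxiliary place of $F$. This place can be found in expected polynomial time, and in deterministic polynomial time for Reed--Solomon, Hermitian and GH-codes.
\end{theorem}

\begin{remark}
(i) The local step of our interpolation is the hidden derivative idea of \cite{BCPZZ}. In large characteristic one differential equation obtained in this way is enough. In characteristic 2 it is not: the equation $f'=0$, for instance, is satisfied by all squares. We therefore interpolate again and again, modulo the equations already found. The new point is the proof that this process cannot stop before the dimension is small.

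(ii) ``Constant'' and ``bounded'' always mean depending only on $p,\ell,\eps$, and the degrees of our polynomial time bounds are such constants. The input contains a plane equation of $F$ and the divisors $D$ and $G$. We use the standard polynomial time algorithms for arithmetic in $F$, places, local expansions and Riemann--Roch spaces (see \cite{Hess}), and Berlekamp's factoring algorithm. The bounds on list sizes do not depend on this model.
\end{remark}

Put $Q_\infty=P_n$ and $k_0=k+g$. For a separating element $x$, let $D^{(j)}$ denote the $j$-th Hasse derivative with respect to $x$.

\begin{proposition}\label{prep}
Let $N$ be a power of $p$.

(a) There is $h\ne0$, regular at $P_1,\dots,P_{n-1}$, with $h\LL(G)\subseteq\LL(k_0Q_\infty)$.

(b) There is $x\in F$ with pole divisor $eQ_\infty$, where $p\nmid e$ and $e\le2g+1$. We have $(dx)=E-(e+1)Q_\infty$ with $E\ge0$ and $\deg E\le4g$.

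(c) If $f\in\LL(k_0Q_\infty)$ and $j<N$, then $D^{(j)}f\in\LL(G_1)$, where $G_1=k_0Q_\infty+2NE$. At a place outside $E+Q_\infty$, every $D^{(j)}$ preserves the valuation ring.

(d) Every $f\in\LL(k_0Q_\infty)$ is uniquely of the form $f=\sum_{j<N}x^jf_j^N$ with $f_j\in F$, and
\begin{equation}\label{comp}
f_j^N=\sum_{i=j}^{N-1}\binom ij(-x)^{i-j}D^{(i)}f .
\end{equation}
The $f_j$ lie in $\LL(G_2)$, where $G_2=(\lfloor k_0/N\rfloor+e)Q_\infty+2E$ has degree less than $\Delta:=\lfloor k_0/N\rfloor+10g+2$.
\end{proposition}

\begin{proof}
(a) The divisor $k_0Q_\infty-G$ has degree $g$, so it has a nonzero section $h$.

(b) Both $2g$ and $2g+1$ are pole numbers, and one of them is prime to $p$.

(c) Let $u$ be a local parameter at a place with valuation ring $\OO$, and write $f(u+U)$ for the Taylor series with respect to $u$. The series $\sum D^{(j)}f\,X^j$ arises by solving $X=x(u+U)-x$ for $U$ and substituting the result in $f(u+U)$.

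Away from $Q_\infty$ put $x'=dx/du$ and $U=x'U_1$. Then $X/x'^2=U_1+\cdots$ has coefficients in $\OO$. Hence $U\in\OO[[X/x'^2]]$ and $D^{(j)}\OO\subseteq x'^{-2j}\OO$.

At $Q_\infty$ put $U=uU_1$. Then $X/x\in\OO[[U_1]]$ has a unit as its linear coefficient, because $p\nmid e$, and $f(u+uU_1)\in f\OO[[U_1]]$. Hence $D^{(j)}f\in fx^{-j}\OO$.

(d) The elements $1,x,\dots,x^{N-1}$ are a basis of $F$ over its subfield of $N$-th powers, and the $D^{(i)}$ with $i<N$ are linear over this subfield. So $\sum_jf_j^NX^j=\sum_iD^{(i)}f\,(X-x)^i$, which gives (\ref{comp}). By (c) it follows that $f_j^N\in\LL(G_1+eNQ_\infty)$.
\end{proof}

We now fix the constants. Put
\[
\rho=\frac{\eps^2}{600\,p\ell},\qquad c_0=\ln\frac{4\ell}{\eps},\qquad C_1=\frac{4(c_0+4)}{\eps},
\]
and let $\Gamma$ be the least power of $p$ with $\rho\ln(\Gamma/3)\ge2C_1+10$. Put $d_0=1$ and $d_{j+1}=\Gamma a_j$, where $a_j$ is the least power of $p$ with $a_j\ge2d_j\ln(\Gamma a_j)$. Finally put
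\[
N=d_\Gamma,\qquad s=\lfloor\rho N\rfloor\ge1,\qquad\eta=\frac{\eps}{30N}.
\]

Call an index $i<n$ \emph{good} if $P_i$ is not in the support of $E$. At most $4g+1$ indices are not good. For good $i$ we replace $S_i$ by $h(P_i)S_i$. Let $\Lambda$ be the set of $f\in\LL(k_0Q_\infty)$ with $f(P_i)\in S_i$ for at least
\[
A=\lceil k+\eps n\rceil-4g-1
\]
good indices. Multiplication by $h$ embeds the list in $\Lambda$, so it is enough to study $\Lambda$. With $k_1=\deg G_1$, the assumption $g+1\le\eta n$ gives
\begin{equation}\label{sizes}
k_1+\eps n/2\le A\le n,\qquad N\Delta\le2n .
\end{equation}

\section{Structure of the list}

For $f\in\Lambda$ write $\mathbf f=(f_0,\dots,f_{N-1})$, with the $f_j$ from Proposition \ref{prep}(d). Our aim is to show that at most a fraction $\rho$ of these coordinates can vary independently.

\begin{theorem}\label{structure}
There is a constant $B$ with the following property. For each set $K\subseteq\{0,\dots,N-1\}$ of size $s+1$, one can compute in polynomial time a nonzero polynomial $Q_K\in F[X_j:j\in K]$ of degree at most $B$ such that $Q_K(\mathbf f)=0$ for all $f\in\Lambda$.
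\end{theorem}

The proof is at the end of the section. We first describe the algorithm and record an inequality which holds when it stops. We then show that this inequality forces a certain volume to grow slowly, whereas a differential ideal of large dimension makes it grow fast.

Let $R=F[Y_0,\dots,Y_{N-1}]$. Extend the Taylor map $\sum_{j<N}D^{(j)}U^j$ of $F$ to a ring homomorphism $\theta=\sum_{j<N}D^{(j)}U^j:R\to R[U]/(U^N)$ by
\[
\theta(Y_i)=\sum_{j<N-i}\binom{i+j}{j}Y_{i+j}U^j .
\]
Write $Q[f]=Q(D^{(0)}f,\dots,D^{(N-1)}f)$. The binomial coefficient above is divisible by $p$ when $i,j<N\le i+j$. Therefore $(D^{(j)}Q)[f]=D^{(j)}(Q[f])$ for $j<N$.

For a good index $i$ and $r\in S_i$, let $\OO_i$ be the valuation ring of $P_i$ and let $T=x-x(P_i)$, a local parameter. Define new coordinates $\tilde Y_j\in R$, depending on $(i,r)$, by
\begin{equation}\label{tilde}
Y_0=r+T\tilde Y_0,\qquad Y_j=\tilde Y_{j-1}+T\tilde Y_j\quad(j\ge1).
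\end{equation}
If $f(P_i)=r$, then $\tilde Y_j[f]=D^{(j)}\big((f-r)/T\big)\in\OO_i$. We write $Y^c$ for a monomial and $|c|$ for its degree.

\begin{definition}
An $F$-subspace $I$ of the polynomials of degree at most $B$ in $R$ is \emph{$B$-closed} if it contains

(i) $Y_jQ$, whenever $Q\in I$ and $\deg Q<B$;

(ii) $D^{(j)}Q$, whenever $Q\in I$ and $j<N$;

(iii) $Q$, whenever $Q^p\in I$;

(iv) every $Q=\sum_{|c|\le B}u_cY^c$ for which there is $m\in\{1,\dots,B\}$ such that $u_c\in\LL((mA-1)Q_\infty-|c|G_1)$ for all $c$, and $Q\in I+T^m\OO_i[\tilde Y]$ for all good $i$ and all $r\in S_i$.
\end{definition}

\begin{lemma}\label{closure}
For fixed $B$, the smallest $B$-closed subspace $I$ can be computed in polynomial time, and $Q[f]=0$ for all $Q\in I$ and $f\in\Lambda$.
\end{lemma}

\begin{proof}
Start with $I=0$ and apply the rules as long as they enlarge $I$. The number of rounds is at most $\binom{N+B}{B}$.

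Rules (i)--(iii) clearly preserve the vanishing. In (iv), $Q[f]$ lies in $\LL((mA-1)Q_\infty)$ and has a zero of order at least $m$ at each of $A$ places. So $Q[f]=0$.

Rules (i) and (ii) need linear algebra of bounded size over $F$. By the Leibniz rule it is enough to apply (ii) to a basis. Rule (iii) is a system of linear equations in the $p$-th powers of the coefficients of $Q$. It becomes linear after we expand in the basis $1,x,\dots,x^{p-1}$ and take $p$-th roots.

For (iv), write $I$ in terms of the monomials in $\tilde Y$. By pivoting on entries of least valuation we get a reduced echelon basis with entries in $\OO_i$. The local condition says that, after the pivot coordinates of $Q$ are eliminated, the other coordinates have valuation at least $m$. So (iv) is a linear system of polynomial size over $\F_q$.
\end{proof}

A \emph{cost vector} is a vector $\sigma=(\sigma_0,\dots,\sigma_{d-1})$ of positive integers. Let $\MM(\sigma,W)$ be the span of the monomials $Y^c$ of $R_d=F[Y_0,\dots,Y_{d-1}]$ whose cost $\sum\sigma_ic_i$ is at most $W$. Let $H_I(\sigma,W)$ be the dimension of this span modulo $I$.

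By a \emph{stage} we mean a triple $(b,a,d)=(d_j,a_j,d_{j+1})$ with $0\le j<\Gamma$. These numbers are powers of $p$, and $d=\Gamma a$, $a\ge2b\ln d$. For a given stage and $\nu\ge0$ we use the cost vectors
\[
\sigma^\nu_i=\max(a,\,i-\nu)\qquad(0\le i<d).
\]

\begin{lemma}\label{count}
Let $I$ be $B$-closed, and let $W,m\ge1$ with $W+m\le B$. Let $\BB$ be a set of monomials in $\MM(\sigma^{\nu+1},W)$ which are linearly independent modulo $I$. Then
\begin{equation}\label{stall}
\sum_{Y^c\in\BB}(mA-k_1|c|-g)\le\ell nm\,H_I(\sigma^\nu,W+m).
\end{equation}
\end{lemma}

\begin{proof}
Consider the polynomials $Q=\sum_{\BB}u_cY^c$ with $u_c\in\LL((mA-1)Q_\infty-|c|G_1)$. They form an $\F_q$-space whose dimension is at least the left side of (\ref{stall}), and no nonzero one lies in $I$.

Fix $(i,r)$ and substitute (\ref{tilde}). We have $\sigma^\nu_{j-1}=\sigma^{\nu+1}_j$ and $\sigma^\nu_j\le\sigma^{\nu+1}_j+1$. Hence a monomial of $\BB$ becomes an $\F_q$-combination of terms $T^v\tilde Y^{c'}$ in which $c'$ has $\sigma^\nu$-cost at most $W+v$.

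Let $M$ be the $\OO_i$-span of the $\tilde Y^{c'}$ of $\sigma^\nu$-cost at most $W+m$. Collecting the terms with $v<m$ gives $Q=Q_1+T^mQ_2$, where $Q_1\in M$ depends linearly on $Q$ and $Q_2\in\OO_i[\tilde Y]$. Now $\tilde Y_j$ is a combination of $1,Y_0,\dots,Y_j$ and $\sigma^\nu$ is nondecreasing, so $M\subseteq\MM(\sigma^\nu,W+m)$. The image $\bar M$ of $M$ modulo $I$ is therefore a free $\OO_i$-module of rank at most $H_I(\sigma^\nu,W+m)$.

Requiring $Q_1$ to vanish in $\bar M/T^m\bar M$ imposes at most $mH_I(\sigma^\nu,W+m)$ conditions over $\F_q$, and it implies $Q\in I+T^m\OO_i[\tilde Y]$. There are at most $\ell n$ pairs $(i,r)$. If (\ref{stall}) failed, some $Q\notin I$ would satisfy (iv).
\end{proof}

Until the proof of Theorem \ref{structure}, $F$ may be any field of characteristic $p$ with $[F:F^p]=p$, equipped with a ring homomorphism $\theta=\sum_{j<N}D^{(j)}U^j$ such that $D^{(0)}=\mathrm{id}$ and $D^{(1)}x=1$ for some $x\in F$. We extend $\theta$ to $R$ as before. An ideal of $R$ is \emph{differential} if it is stable under all the $D^{(j)}$. The dimension of an ideal means the Krull dimension of the quotient.

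For an ideal $J$ of dimension $t$ in a polynomial ring over any field, put
\[
\vol_J(\sigma)=\lim_{W\to\infty}t!\,H_J(\sigma,W)/W^t .
\]
The next lemma shows that this limit exists and is positive. It does not increase when the costs increase.

\begin{lemma}\label{volumes}
Let $\tau$ be a cost vector. There is a nonempty finite family $(K_j)$ of $t$-element sets of indices such that, with $v(\sigma)=\sum_j\prod_{i\in K_j}\sigma_i^{-1}$, the following holds.

(a) $\vol_J(\tau)=v(\tau)$, and $\vol_J(\sigma)\ge v(\sigma)$ for every $\sigma$.

(b) Put $\pi_j=v(\tau)^{-1}\prod_{i\in K_j}\tau_i^{-1}$. Modulo $J$, the space $\MM(\tau,W)$ has a basis of monomials whose mean degree, as $W\to\infty$, is
\[
\frac{W}{t+1}\Big(\sum_j\pi_j\sum_{i\in K_j}\frac1{\tau_i}+o(1)\Big).
\]

(c) If $J$ is radical, then $\vol_J=\sum\vol_\qq$, where $\qq$ runs over the minimal primes of dimension $t$.
\end{lemma}

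\begin{proof}
Order the monomials by $\tau$-cost and break ties lexicographically. The standard monomials are independent modulo $J$, and those of cost at most $W$ span $\MM(\tau,W)$ modulo $J$. Their exponents form a finite disjoint union of sets $c+\mathbb N^K$ (a Stanley decomposition), and the largest $|K|$ is $t$. Take for $(K_j)$ the sets $K$ of size $t$, with repetitions. Such a set $c+\mathbb N^K$ contains asymptotically $W^t/(t!\prod_{i\in K}\sigma_i)$ exponents of $\sigma$-cost at most $W$. For $i\in K$, the mean of their $i$-th coordinate is asymptotically $W/((t+1)\sigma_i)$. This gives (a) and (b).

For (c), the quotient by $J$ embeds in the direct sum of the quotients by the minimal primes. Conversely, this sum embeds in the quotient by $J$: multiply the summand of $\qq$ by an element which lies in all the other minimal primes but not in $\qq$. Both maps raise costs by at most a fixed amount.
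\end{proof}

\begin{proposition}[slow growth]\label{slow}
Fix a stage, and let $J\subseteq R_d$ be an ideal of dimension $t\ge1$. Let $0\le\kappa\le\alpha-\eps/2$ and $\alpha\le1$. Suppose that
\begin{equation}\label{limit}
\sum_{Y^c\in\BB}(m\alpha-\kappa|c|-1)\le\ell m\,H_J(\sigma^\nu,W+m)
\end{equation}
for all $\nu\ge0$, all $W,m\ge1$ and all sets $\BB$ of monomials in $\MM(\sigma^{\nu+1},W)$ which are independent modulo $J$. Then $\ln\vol_J(\sigma^a)-\ln\vol_J(\sigma^0)\le C_1a$.
\end{proposition}

\begin{proof}
Put $\delta_\nu=\ln\vol_J(\sigma^{\nu+1})-\ln\vol_J(\sigma^\nu)\ge0$. Let $0\le\nu<a$ and apply Lemma \ref{volumes} to $\tau=\sigma^{\nu+1}$. At most $2a+1$ indices have $\tau_i=a$. The others have $\sigma^{\nu+2}_i=\tau_i-1$, and so $1/\tau_i\le\ln(\tau_i/\sigma_i^{\nu+2})$. By Jensen's inequality,
\[
\sum_j\pi_j\sum_{i\in K_j}\frac1{\tau_i}
\le3+\sum_j\pi_j\ln\prod_{i\in K_j}\frac{\tau_i}{\sigma_i^{\nu+2}}
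\le3+\ln\frac{v(\sigma^{\nu+2})}{v(\tau)}\le3+\delta_{\nu+1}.
\]
Let $\lambda>0$. In (\ref{limit}) take $m=\lfloor\lambda W/t\rfloor$ and the basis $\BB$ of Lemma \ref{volumes}(b). Divide by $|\BB|W/t$ and let $W\to\infty$. We obtain
\[
\lambda\alpha-\kappa(3+\delta_{\nu+1})\le\ell\lambda e^{-\delta_\nu}(1+\lambda/t)^t\le\ell\lambda e^{\lambda-\delta_\nu}.
\]
If $\delta_\nu>c_0$, the choice $\lambda=\delta_\nu-c_0$ gives
\[
(\kappa+\eps/4)(\delta_\nu-c_0)\le\kappa(3+\delta_{\nu+1}).
\]
This also holds trivially if $\delta_\nu\le c_0$. Summing over $0\le\nu<a$, we find
\[
\frac\eps4\sum_{\nu<a}\delta_\nu\le ac_0+3a+\delta_a .
\]
Finally, Lemma \ref{volumes}(a) with $\tau=\sigma^{a+1}$ gives
\[
e^{\delta_a}\le\prod_{i<d}\frac{\sigma^a_i}{\sigma^{a+1}_i}=\frac{d-1-a}{a}\le\Gamma .
\]
So $\delta_a\le a$, and the claim follows.
\end{proof}

For the opposite estimate we use the differential structure. Given a prime ideal $\pp\subset R$, let $y_i$ be the image of $Y_i$ in the fraction field of $R/\pp$. Put $F_b=F(y_0,\dots,y_{b-1})$, and let $t_b(\pp)$ be the transcendence degree of $F_b/F$.

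\begin{lemma}\label{prolong}
(a) The minimal primes of a radical differential ideal are differential.

(b) Let $\pp$ be a differential prime, and let $b<d\le N$ be powers of $p$. Give $Y_i$ the weight $\lfloor i/b\rfloor$. There is a set $\Pi\subseteq\{0,\dots,b-1\}$ of size $t_b(\pp)$ with the following property. Put $\II=\{i: b\le i<d,\ i\bmod b\in\Pi\}$. Then each $y_i$ with $i<d$ is a polynomial over $F_b$ in the $y_j$, $j\in\II$, of weight at most $\lfloor i/b\rfloor$. In particular $t_d(\pp)/d\le t_b(\pp)/b$.
\end{lemma}

\begin{proof}
(a) Let $\pp$ be a minimal prime of $J$, and choose $z\notin\pp$ with $z\pp\subseteq J$. For $Q\in\pp$ we have $\theta(z)\theta(Q)=0$ in $(R/\pp)[U]/(U^N)$. The constant term of $\theta(z)$ is nonzero there, so $\theta(Q)=0$.

(b) The derivation $D^{(1)}$ acts on the fraction field of $R/\pp$, so $x$ is not a $p$-th power in that field. Since $F^{1/p}=F(x^{1/p})$, MacLane's criterion shows that the fraction field is separable over $F$, and hence so is $F_b$. Therefore $\pp\cap R_b$ contains $b-t_b(\pp)$ polynomials whose Jacobian matrix has an invertible maximal minor over $F_b$. Let $\Pi$ be the set of columns outside this minor.

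Let $i<b$. If $\binom{i+v}{v}\not\equiv0\pmod p$, the addition $i+v$ has no carries in base $p$, so $Y_{i+v}$ has weight $\lfloor v/b\rfloor$. Moreover $\binom{i+jb}{jb}\equiv1$. It follows that, for $Q\in R_b$ and $1\le j<d/b$,
\[
D^{(jb)}Q=\sum_{i<b}\frac{\partial Q}{\partial Y_i}\,Y_{jb+i}+Q^*,
\]
where $Q^*\in R_{jb}$ has weight at most $j$. For the chosen polynomials $Q$ the left side lies in $\pp$. We solve the resulting linear system for the $y_{jb+i}$ with $i\notin\Pi$, and use induction on $j$.
\end{proof}

The coefficients in Lemma \ref{prolong}(b) may be very complicated elements of $F_b$. The following inequality makes their complexity irrelevant.

\begin{proposition}[reverse Khovanskii--Teissier inequality, \cite{JL}]\label{rkt}
Let $L_0,L_1,L_2$ be nef line bundles on a projective variety of dimension $t$ over an algebraically closed field of any characteristic, and let $0\le u\le t$. Then
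\[
(L_0^u\cdot L_1^{t-u})\,(L_1^u\cdot L_2^{t-u})\ge\binom tu^{-1}(L_1^t)\,(L_0^u\cdot L_2^{t-u}).
\]
\end{proposition}

The cases $u=0$ and $u=t$ are trivial. The inequality also holds on an integral projective scheme over any field. Indeed, the geometric components are conjugate, so all intersection numbers are one fixed multiple of those on a single reduced component.

\begin{proposition}[fast growth]\label{fast}
Fix a stage and a differential prime $\pp$. Put $t=t_d(\pp)$, $u=t_b(\pp)$ and $\qq=\pp\cap R_d$. If $t>\rho d$ and $ud/b-t\le a$, then
\[
\ln\vol_\qq(\sigma^a)-\ln\vol_\qq(\sigma^0)\ge(C_1+1)a .
\]
\end{proposition}

\begin{proof}
Write $\sigma=\sigma^a$, $\mu=a/b\ge2$ and $\tau_i=b\max(1,\lfloor i/b\rfloor)$. Then $\tau_i\ge i/2$, $\tau\le\sigma^0$ and $\sigma\le\mu\tau$. In particular $\vol_\qq(\sigma^0)\le\vol_\qq(\tau)$. Note also that $t>\rho\Gamma a\ge a>u$. Let $\vol'(\tau)$ be the limit of $(t-u)!/W^{t-u}$ times the dimension over $F_b$ of the span of $\MM(\tau,W)$ in $F_d$. Define $\vol'(\sigma)$ in the same way.

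\emph{Step 1: passing to the field $F_b$.} Let $W_0$ be a common multiple of all the $\tau_i$ and $\sigma_i$. Let $V_0,V_1,V_2\subset F_d$ be, respectively, the $F$-span of $1,y_0,\dots,y_{b-1}$, the image of $\MM(\tau,W_0)$, and the image of $\MM(\sigma,\mu W_0)$. Each $V_j$ defines a rational map from $\operatorname{Spec}R_d/\qq$ to a projective space. Let $X$ be the closure of the image of their product. It is integral and projective, with function field $F_d$. Each $V_j$ generates a line bundle $L_j$ on $X$, which is therefore nef. As $V_1\subseteq V_2$, the bundle $L_2\otimes L_1^{-1}$ is effective. Hence $(L_2^t)\ge(L_1^u\cdot L_2^{t-u})$.

The maps given by $V_1$ and $V_2$ are birational onto their images. Division with remainder shows that
\[
\MM(\tau,(v-d)W_0)\subseteq\MM(\tau,W_0)^v\subseteq\MM(\tau,vW_0)\qquad(v\ge d),
\]
and similarly for $\sigma$. So $(L_1^t)=W_0^t\vol_\qq(\tau)$ and $(L_2^t)=(\mu W_0)^t\vol_\qq(\sigma)$.

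The space $V_0$ maps $X$ onto a projective variety of dimension $u$ with function field $F_b$. Let $\gamma$ be the degree of this variety. The same computation on the generic fibre, together with the projection formula, gives
\[
(L_0^u\cdot L_1^{t-u})=\gamma W_0^{t-u}\vol'(\tau),\qquad
(L_0^u\cdot L_2^{t-u})=\gamma(\mu W_0)^{t-u}\vol'(\sigma).
\]
Proposition \ref{rkt} now yields
\begin{equation}\label{fibre}
\frac{\vol_\qq(\sigma)}{\vol_\qq(\tau)}\ge\binom tu^{-1}\mu^{-u}\,\frac{\vol'(\sigma)}{\vol'(\tau)}\ge e^{-a}\,\frac{\vol'(\sigma)}{\vol'(\tau)},
\end{equation}
because $\binom tu\mu^u\le d^{2b}\le e^a$.

\emph{Step 2: the estimate over $F_b$.} Take $\II$ from Lemma \ref{prolong}(b), and let $\qq'$ be the kernel of $F_b[Y_i:i\in\II]\to F_d$. It has dimension $t-u$. That lemma gives $\vol'(\tau)=\vol_{\qq'}(\tau)$, and clearly $\vol'(\sigma)\ge\vol_{\qq'}(\sigma)$. By Lemma \ref{volumes}(a) there is a set $K\subseteq\II$ of size $t-u$ with
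\[
\ln\frac{\vol'(\sigma)}{\vol'(\tau)}\ge\sum_{i\in K}\ln\frac{\tau_i}{\sigma_i}.
\]
The indices $i<2a$ contribute at least $\sum_{i=1}^{2a}\ln(i/2a)\ge-2a$. For $i\ge2a$ we have
\[
\ln\frac{\tau_i}{\sigma_i}\ge\ln\frac{i-b}{i-a}\ge\frac{a-b}{i-b}\ge\frac a{2i}.
\]
The set $\II$ has $u$ elements in each block of length $b$ after the first, and $u/b\ge t/d>\rho$. Moreover $|\II\setminus K|=ud/b-t\le a$. Therefore
\[
\sum_{i\in K,\ i\ge2a}\frac1i\ge\frac ub\sum_{j=2a/b+1}^{d/b}\frac1j-\frac12\ge\rho\ln\frac\Gamma3-\frac12\ge2C_1+9 .
\]
Together with (\ref{fibre}) this gives
\[
\ln\frac{\vol_\qq(\sigma)}{\vol_\qq(\tau)}\ge-3a+\frac a2(2C_1+9)\ge(C_1+1)a.\qedhere
\]
\end{proof}

\begin{corollary}\label{dimension}
Let $J\subseteq R$ be a radical differential ideal such that $J\cap R_d$ satisfies (\ref{limit}) at every stage, with $\alpha,\kappa$ as in Proposition \ref{slow}. Then $\dim J\le\rho N$.
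\end{corollary}

\begin{proof}
Suppose not. Let $\rho_j$ be the maximum of $t_{d_j}(\pp)/d_j$ over the minimal primes $\pp$ of $J$. By Lemma \ref{prolong} we have $1\ge\rho_0\ge\dots\ge\rho_\Gamma>\rho$. So there is a stage with $\rho_j-\rho_{j+1}\le1/\Gamma$.

At this stage $J\cap R_d$ has dimension $t=\rho_{j+1}d>\rho d$. Each of its minimal primes of dimension $t$ is $\pp\cap R_d$ for some minimal prime $\pp$ of $J$, and
\[
t_b(\pp)d/b-t\le(\rho_j-\rho_{j+1})d\le a.
\]
So Proposition \ref{fast} applies to each of them. By Lemma \ref{volumes}(c) its conclusion holds for $J\cap R_d$ as well. This contradicts Proposition \ref{slow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Put $Z_j=\sum_{i\ge j}\binom ij(-x)^{i-j}Y_i$. This is an invertible linear change of variables, and $Z_j[f]=f_j^N$ by (\ref{comp}). We claim that there is a constant $B_0$ such that, for every code and every choice of the sets $S_i$, each $B_0$-closed subspace contains a nonzero element of $F[Z_j:j\in K]$ for every $K$ of size $s+1$. Granting this, we compute such elements by Lemma \ref{closure} and linear algebra, and we substitute $Z_j=X_j^N$. The theorem follows with $B=NB_0$.

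Suppose the claim fails. For each positive integer $B$ choose a counterexample, with function field $F^{[B]}$ and $B$-closed subspace $I_B$. Fix a nonprincipal ultrafilter on the positive integers. The offending set $K$ is the same for almost all $B$. The ultraproduct $F^*$ of the fields $F^{[B]}$ has characteristic $p$, satisfies $[F^*:F^{*p}]=p$, and inherits $x$ and $\theta$.

Let $J\subseteq F^*[Y_0,\dots,Y_{N-1}]$ consist of the polynomials represented by a sequence $(Q_B)$ of bounded degree with $Q_B\in I_B$ for almost all $B$. By rule (i) it is an ideal, by (ii) it is differential, and by (iii) it is radical. A finite set of monomials has the same rank modulo $J$ as modulo almost all $I_B$.

Let $\alpha$ and $\kappa$ be the limits of $A/n$ and $k_1/n$ along the ultrafilter. By (\ref{sizes}) we have $0\le\kappa\le\alpha-\eps/2$ and $\alpha\le1$. Dividing (\ref{stall}) by $n$ and passing to the limit gives (\ref{limit}) at every stage. By Corollary \ref{dimension}, $\dim J\le s$. Hence $J$ contains a nonzero polynomial in the $Z_j$ with $j\in K$, and so does almost every $I_B$. This is a contradiction.
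\end{proof}

\section{Decoding of the full code}

Theorem \ref{structure} reduces the number of free parameters to at most $2\rho n$. If we simply counted their values, we would get $q^{2\rho n}$ candidates, which can be worse than the trivial bound. We count agreement patterns instead. Two lemmas prepare this. The first adapts Kopparty's device \cite{Kop} of differentiating an equation until it becomes nonsingular.

\begin{lemma}\label{smooth}
One can compute in polynomial time a set $\mathcal Q\subset F[X_0,\dots,X_{N-1}]$ of bounded size, consisting of polynomials of degree at most $B$, with the following property. For each $f\in\Lambda$, some $N-s$ members of $\mathcal Q$ vanish at $\mathbf f$ and have linearly independent gradients there.
\end{lemma}

\begin{proof}
Start with the $Q_K$ and close the set under two operations. With $Q$, include its nonzero partial derivatives. If $Q$ is not constant but all its partial derivatives are zero, write $Q=\sum_{j<p}x^jQ_j^p$ and include the nonzero $Q_j$. Both operations lower the degree, so the resulting set $\mathcal Q$ has bounded size. In the second case $Q(\mathbf f)=0$ implies $Q_j(\mathbf f)=0$ for all $j$.

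Fix $f$ and $K$. Among the members of $\mathcal Q$ which involve only the variables in $K$ and vanish at $\mathbf f$, take one of least degree. Its gradient at $\mathbf f$ is nonzero, since otherwise one of the two operations would give a member of smaller degree vanishing at $\mathbf f$.

So the span of the gradients of the members vanishing at $\mathbf f$ meets every coordinate subspace of dimension $s+1$ nontrivially. Every subspace of $F^N$ has a complement which is a coordinate subspace. Hence this span has codimension at most $s$.
\end{proof}

The second lemma is an algorithmic form of the zero-pattern bound of R\'onyai, Babai and Ganapathy \cite{RBG}.

\begin{lemma}\label{patterns}
Let $\lambda_1,\dots,\lambda_M$ be polynomials over a field. Suppose that all products $\lambda_S=\prod_{j\in S}\lambda_j$ lie in the span of $\Theta$ given monomials. With $O(M\Theta^3)$ field operations one can compute a family of at most $\Theta$ sets which contains $\{j:\lambda_j(\xi)\ne0\}$ for every point $\xi$.
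\end{lemma}

\begin{proof}
Begin with the family $\{\emptyset\}$. At step $j$ the candidates are the sets $S$ and $S\cup\{j\}$, with $S$ in the current family. Go through them in order of decreasing size. Keep a candidate $S$ if $\lambda_S$ is not in the span of the products already kept in this step. At most $\Theta$ candidates are kept.

Let $S=\{i\le j:\lambda_i(\xi)\ne0\}$. By induction it is a candidate. Any earlier candidate $S'$ contains an index outside $S$, so $\lambda_{S'}(\xi)=0\ne\lambda_S(\xi)$. Hence $S$ is kept.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Choose $N-s$ members of $\mathcal Q$ and $N-s$ variables, which we call \emph{dependent}. Consider those $f\in\Lambda$ for which the chosen polynomials vanish at $\mathbf f$ and their Jacobian determinant with respect to the dependent variables does not. By Lemma \ref{smooth}, boundedly many such choices cover $\Lambda$. We fix one.

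Call a place \emph{suitable} for $f$ if it is outside the support of $G_2$, the coefficients of the chosen polynomials are regular there, and the Jacobian determinant at $\mathbf f$ does not vanish there. For each $f$, the number of unsuitable places is bounded by a polynomial in the input size. So the algorithm can try polynomially many places, for instance those lying over different irreducible polynomials in $x$. For the bound on the list size we use one place which is suitable for all the finitely many $f$.

Fix such a place, with residue field $\Bbbk$ and local parameter $u$. Expand $\mathbf f=\sum_i\xi_iu^i$ with $\xi_i\in\Bbbk^N$. Split $\xi_i$ into its free part $\xi_i'\in\Bbbk^s$ and its dependent part $\xi_i''$, and give the entries of $\xi_i$ weight $i$. Let $\Omega$ be the inverse of the Jacobian matrix at $u=0$. For $i\ge1$, the coefficient of $u^i$ in the chosen equations gives
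\[
\xi_i''=-\Omega\,\phi_i(\xi_0,\dots,\xi_{i-1},\xi_i'),
\]
where $\phi_i$ is a known vector of polynomials of degree at most $B$ and weight at most $i$.

Regard the entries of $\xi_0$ and $\Omega$ as variables of weight $0$. By induction, $\xi_i''$ is a vector of polynomials in $\xi_0,\Omega,\xi_1',\dots,\xi_i'$ of weight at most $i$. Its degree in $(\xi_0,\Omega)$ is at most $(B+1)(2i-1)$. For the last bound, note that the dependent factors $\xi''_{i_1},\xi''_{i_2},\dots$ of a monomial of $\phi_i$ have $i_v<i$ and $\sum i_v\le i$, so that $\sum(2i_v-1)\le2i-2$.

As $\Delta>\deg G_2$, an element of $\LL(G_2)\otimes\Bbbk$ is determined by its first $\Delta$ coefficients. For good $i$, the equation $f(P_i)=r$ is equivalent to
\[
\sum_{j<N}x(P_i)^{j/N}f_j(P_i)-r^{1/N}=0 .
\]
The left side is thus a computable affine function of $\xi_0,\dots,\xi_{\Delta-1}$. After the substitution above it becomes a polynomial $\lambda_{i,r}$. There are at most $\ell n$ of these polynomials. A product of distinct ones has weight at most $W=\ell n\Delta$, and it has degree $O(n^2)$ in the boundedly many variables of weight $0$.

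We have $s$ variables of each positive weight. For every $\beta>0$, the number of monomials of weight at most $W$ in them is at most
\[
e^{\beta W}\prod_{i\ge1}(1-e^{-\beta i})^{-s}\le\exp\Big(\beta W+\frac{\pi^2s}{6\beta}\Big).
\]
The best $\beta$ gives at most $\exp(2.6\sqrt{sW})$. By (\ref{sizes}) we have $sW\le2\ell\rho n^2\le\eps^2n^2/600$, so this is at most $2^{\eps n/6}$. Hence Lemma \ref{patterns} applies with $\Theta=O(2^{\eps n/5})$.

The zero pattern of $f$ gives its values at $A>k_0$ places, and these determine $f$ by linear algebra. This proves the bound on the list size. The algorithm solves for $f$ from each pattern and discards the results which are not in the list. All steps take $\Theta^4$ times a polynomial number of operations.
\end{proof}

\section{Subcodes with short lists}

To define the subcode we reduce $\mathbf f$ modulo a place of large degree and impose $s$ additive equations. They are a Frobenius variant of the evasive sets of Dvir and Lovett \cite{DL} and of Dvir, Koll\'ar and Lovett \cite{DKL}. Correlating a message with its Frobenius powers goes back to Parvaresh and Vardy \cite{PV}.

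\begin{lemma}\label{evasive}
Let $\Bbbk$ be an algebraically closed field, let $\gamma_0,\dots,\gamma_{N-1}\in\Bbbk$ be distinct, and let $\omega>B$ be an integer. For each $K$ of size $s+1$, let $\bar Q_K\in\Bbbk[z_j:j\in K]$ be nonzero and of degree at most $B$. Then, for any $v_0,\dots,v_{s-1}\in\Bbbk$, the system
\begin{equation}\label{system}
\sum_{j<N}\gamma_j^{\,i}\,z_j^{\omega^j}=v_i\quad(0\le i<s),\qquad\bar Q_K(z)=0\quad(\text{all }K)
\end{equation}
has at most $\omega^{N^2}$ solutions.
\end{lemma}

\begin{proof}
By B\'ezout's inequality it is enough to show that the solution set is finite. Otherwise it contains an irreducible curve. Take a place of this curve at which some coordinate has a pole, and let $M>0$ be the largest pole order of the functions $z_j^{\omega^j}$ there.

Their coefficients in order $M$ form a nonzero vector in the kernel of the Vandermonde matrix $(\gamma_j^{\,i})$. This vector has at least $s+1$ nonzero entries. So there is a set $K$ of size $s+1$ such that $z_j$ has pole order $M/\omega^j$ for each $j\in K$. As $\omega>B$, the monomials of $\bar Q_K$ have pairwise distinct pole orders. Therefore $\bar Q_K$ does not vanish on the curve, a contradiction.
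\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $P^*$ be a place with $\Delta\le\deg P^*\le p\Delta$, and let $\Bbbk$ be its residue field. Because of its degree, $P^*$ is outside the support of $G_2$. The map $f\mapsto\mathbf f(P^*)\in\Bbbk^N$ is additive and injective on $\LL(k_0Q_\infty)$. The Hasse--Weil bound gives $|\Bbbk|\ge n\ge N$, so we can choose distinct $\gamma_0,\dots,\gamma_{N-1}\in\Bbbk$. Let $\omega\le q_0B$ be the least power of $q_0$ exceeding $B$.

The subcode consists of the words of those $f\in h\LL(G)$ for which
\[
\sum_{j<N}\gamma_j^{\,i}\,f_j(P^*)^{\omega^j}=0\qquad(0\le i<s).
\]
Multiplying $f$ by $\beta\in\F_{q_0}$ multiplies the left sides by $\beta^{1/N}$. So the subcode is $\F_{q_0}$-linear, and a generator matrix is found by linear algebra. By (\ref{sizes}) its index is at most $|\Bbbk|^s\le q^{2p\rho n}\le q^{\eps n}$. Other right sides $v_i$ give the cosets.

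To decode, compute the $Q_K$ of Theorem \ref{structure}. Scale each of them so that its reduction $\bar Q_K$ at $P^*$ is defined and nonzero. For every $f$ in the list and in the given coset, $\mathbf f(P^*)$ solves (\ref{system}). So there are at most $(q_0B)^{N^2}$ such $f$.

The system has a bounded number of variables and equations. By the degree bounds of \cite{Her,Dube}, a lexicographic Gr\"obner basis is found by linear algebra with $\omega^{O(1)}$ operations in $\Bbbk$. Berlekamp's algorithm then gives the solutions in $\Bbbk^N$. We recover $f$ from each solution by linear algebra and test it.

It remains to find $P^*$. Irreducible polynomials of degree $\Delta$ can be constructed deterministically \cite{Shoup}, which settles the case $g=0$. The function fields of Theorem \ref{gh}, including the Hermitian one, are elementary abelian $p$-extensions of a rational function field. There, any place lying over such a polynomial has degree $\Delta$ or $p\Delta$.

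In general, for $g\ge1$ the curve has at least $q^\Delta-(2+7g)q^{\Delta/2}\ge q^\Delta/2$ geometric points of degree $\Delta$ \cite[Corollary 5.2.10]{Sti}. The function $x$ takes each value at most $e$ times. So, with probability at least $1/(2e)$, there is a place of degree $\Delta$ over the minimal polynomial of a random element of $\F_{q^\Delta}$.
\end{proof}

\section{Application to GH-codes and other families}

The GH-codes on the curve of Theorem \ref{gh} are the one-point codes of length $n=w^{2r-1}$ \cite{Bul}. They satisfy $g+1\le n/w$, so we obtain the following.

\begin{corollary}
Fix $p,\ell,\eps$, and let $w\ge1/\eta$ be a power of $p$. Then Theorem \ref{main} holds for all GH-codes over $\F_{w^r}$ with $r\ge2$ and $0\le k\le(1-\eps)n$. Their subcodes are constructed in deterministic polynomial time.
\end{corollary}

For $g=0$ the hypothesis $g+1\le\eta n$ only asks that $n$ be large. So the theorem can be applied with $\eps$ replaced by any smaller number.

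\begin{corollary}\label{rs}
Fix $p,\ell,\eps$. Consider Reed--Solomon codes of length $n$ in characteristic $p$, with arbitrary evaluation points. Their lists at agreement $k+\eps n$ have size $2^{o(n)}$, and for every $\gamma>0$ they can be computed in time $2^{\gamma n}(\log q)^{O(1)}$. For large $n$, each of these codes has an $\F_p$-linear subcode, of rate smaller by at most $\eps$, whose lists have bounded size and can be computed in polynomial time.
\end{corollary}

\begin{corollary}
Let $R,\eps>0$ with $R+\eps<1$. For every sufficiently large $r$ there is an infinite family of linear codes over $GF(2^r)$ of rate at least $R$ which can be list decoded from a fraction $1-R-\eps$ of errors in deterministic polynomial time, with list size independent of the length. The codes are constructed in expected polynomial time.
\end{corollary}

\begin{proof}
For $r\ge2$, the recursive towers of \cite{BBGS} over $GF(2^r)$ have at least $2^{\lfloor r/2\rfloor}-1$ rational places per unit of genus in the limit. Each level has degree at most its number of rational places over the bottom field, and a plane model is computed from the recursion in polynomial time. Apply Theorem \ref{main}(b) to one-point codes on the high levels, with $q_0=2^r$, $\ell=1$, $k=\lceil(R+\eps/2)n\rceil$ and $\eps/4$ in place of $\eps$. The subcode has dimension at least $k+1-g-\eps n/4\ge Rn$. For large $n$ the required agreement $k+\eps n/4$ is at most $(R+\eps)n$.
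\end{proof}

\begin{example}
Binary BCH codes show that Corollary \ref{rs} is not far from the truth; they were used for a similar purpose in \cite{GR}. Let $n=q=2^r$, $2\le v\le r$, $\eps=2^{-v}$, $k=(1-\eps)n$ and $S_i=\{0,1\}$. Consider the exponents $j$ whose $r$-bit word has no $v$ cyclically consecutive ones. They are smaller than $k$, and they are permuted by doubling modulo $n-1$. Fixing every $v$-th bit to be zero shows that there are at least $n^{1-1/v}/2$ of them.

The polynomials $\sum a_jx^j$ with these exponents and with $a_{2j}=a_j^2$ take only the values $0$ and $1$. So the list has at least $2^{n^{1-1/v}/2}$ elements. For $\ell=2$, therefore, the bound $2^{o(n)}$ cannot be replaced by $2^{n^c}$ with $c<1$ independent of $\eps$.
\end{example}

\section{Conclusion}

We studied list decoding up to capacity in a fixed characteristic, where one differential equation says little about its solutions. Repeated interpolation confines the list to a variety of small dimension. From this we obtained lists of size $2^{o(n)}$ for all Reed--Solomon codes over $GF(2^r)$. We also obtained polynomial time decoding, at an arbitrarily small cost in rate, for these codes, for GH-codes with large $w$, and for codes from towers.

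Three limitations remain. First, $1/\eta$ is doubly exponential in a polynomial of $\ell/\eps$. In particular the GH-codes with $w=2$ treated in \cite{Bul}, whose genus is about $n/4$, are not covered. Second, the constant $B$ comes from a compactness argument, and we give no explicit bound for it. Third, we do not know whether the lists in Corollary \ref{rs} always have size at most $2^{n^{1-c}}$ for some $c>0$ depending on $p,\ell,\eps$.

\begin{thebibliography}{99}
\bibitem{AGG} O. Alrabiah, R. Goyal, V. Guruswami, Combinatorial limitations of list-decoding Reed--Solomon codes, arXiv:2611.07607.
\bibitem{BBGS} A. Bassa, P. Beelen, A. Garcia, H. Stichtenoth, Towers of function fields over non-prime finite fields, Mosc. Math. J. 15 (2015).
\bibitem{BKR} E. Ben-Sasson, S. Kopparty, J. Radhakrishnan, Subspace polynomials and limits to list decoding of Reed--Solomon codes, IEEE Trans. Inform. Theory 56 (2010).
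\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, K. Z. Zheng, Algorithmic list decoding of Reed--Solomon codes up to capacity, arXiv:2609.08005.
\bibitem{Bul} S. V. Bulygin, Generalized Hermitian codes over $GF(2^r)$, IEEE Trans. Inform. Theory 52 (2006).
\bibitem{Dube} T. W. Dub\'e, The structure of polynomial ideals and Gr\"obner bases, SIAM J. Comput. 19 (1990).
\bibitem{DKL} Z. Dvir, J. Koll\'ar, S. Lovett, Variety evasive sets, Comput. Complexity 23 (2014).
\bibitem{DL} Z. Dvir, S. Lovett, Subspace evasive sets, Proc. STOC 2012.
\bibitem{GaS} A. Garcia, H. Stichtenoth, A class of polynomials over finite fields, Finite Fields Appl. 5 (1999).
\bibitem{GRZ} Z. Guo, N. Ron-Zewi, Efficient list-decoding with constant alphabet and list sizes, arXiv:2011.05884.
\bibitem{GR} V. Guruswami, A. Rudra, Limits to list decoding Reed--Solomon codes, IEEE Trans. Inform. Theory 52 (2006).
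\bibitem{GuS} V. Guruswami, M. Sudan, Improved decoding of Reed--Solomon and algebraic-geometry codes, IEEE Trans. Inform. Theory 45 (1999).
\bibitem{GX} V. Guruswami, C. Xing, Optimal rate list decoding over bounded alphabets using algebraic-geometric codes, J. ACM 69 (2022).
\bibitem{HKS} P. Harsha, M. Kumar, R. Saptharishi, Reed--Solomon codes at capacity: algorithmic list-decoding and proximity gaps, arXiv:2610.08610.
\bibitem{Her} G. Hermann, Die Frage der endlich vielen Schritte in der Theorie der Polynomideale, Math. Ann. 95 (1926).
\bibitem{Hess} F. Hess, Computing Riemann--Roch spaces in algebraic function fields and related topics, J. Symbolic Comput. 33 (2002).
\bibitem{Jer} F. G. Jeronimo, Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes, arXiv:2609.05870.
\bibitem{JL} C. Jiang, Z. Li, Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies, Math. Z. 305 (2023).
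\bibitem{Kop} S. Kopparty, List-decoding multiplicity codes, Theory Comput. 11 (2015).
\bibitem{MST} C. Munuera, A. Sep\'ulveda, F. Torres, Generalized Hermitian codes, Des. Codes Cryptogr. 69 (2013).
\bibitem{PV} F. Parvaresh, A. Vardy, Correcting errors beyond the Guruswami--Sudan radius in polynomial time, Proc. FOCS 2005.
\bibitem{RBG} L. R\'onyai, L. Babai, M. K. Ganapathy, On the number of zero-patterns of a sequence of polynomials, J. Amer. Math. Soc. 14 (2001).
\bibitem{Shoup} V. Shoup, New algorithms for finding irreducible polynomials over finite fields, Math. Comp. 54 (1990).
\bibitem{Sti} H. Stichtenoth, Algebraic Function Fields and Codes, 2nd ed., Springer, 2009.
\bibitem{Zhu} M. Zhu, Superpolynomial lists for Reed--Solomon codes over binary extension fields, arXiv:2610.15815.
\end{thebibliography}

\end{document}
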